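\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\RL}{\mathrm{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[A Dehn invariant for the Herglotz-Zagier-Novikov function]{A Dehn invariant for the Herglotz-Zagier-Novikov function at real quadratic irrationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

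\begin{abstract}
We determine which linear combinations of the values $\FF(x;u,v)$, with $x$ in a real quadratic field and $u,v$ roots of unity, reduce to class invariants. We attach an explicit Dehn invariant to each combination. If it vanishes, the reduction exists. If it does not, no linear functional equation with rational M\"obius arguments can produce one. When it vanishes, we deduce from a theorem of Radchenko and Wheeler that the imaginary part has a closed form. We find all points at which it vanishes for $\FF(x;u,v)$, $F(x)$, $J(x)$ and $T(x)$. In particular, the family of Radchenko and Zagier for $J(x)$ is complete. For $T(x)$ there is a second infinite family, on which the Kronecker limit formula gives no information. We evaluate three of its members.
\end{abstract}
\maketitle

\section{Introduction and Motivation}

The Kronecker limit formulas of Herglotz \cite{H}, Zagier \cite{Z} and Novikov \cite{N} for real quadratic fields involve the functions
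\begin{equation}\label{def}
F(x)=\sum_{m\ge1}\frac{\psi(mx)-\log(mx)}{m},\qquad
\FF(x;u,v)=\int_0^1\frac{\log(1-ut^x)}{v^{-1}-t}\,dt,
\end{equation}
where $\psi$ is the digamma function. Choie and Kumar \cite{CK} named the second one the \emph{Herglotz-Zagier-Novikov function}. They found its functional equations, among them
\begin{equation}\label{two}
\FF(x;u,v)+\FF(1/x;v,u)=-\log(1-u)\log(1-v),
\end{equation}
and showed that it contains the integrals
\begin{align}
J(x)&=\int_0^1\frac{\log(1+t^x)}{1+t}\,dt=-\FF(x;-1,-1),\nonumber\\
T(x)&=\int_0^1\frac{\tan^{-1}(t^x)}{1+t^2}\,dt=\frac14\sum_{a,b=\pm1}ab\,\FF(x;ai,bi).\label{Tdef}
\end{align}

At rational $x$, all these functions are given by dilogarithms, apart from the constant $F(1)$ \cite{RZ,CK}. Much less is known at quadratic irrationals. Herglotz, and later Muzaffar and Williams \cite{MW}, evaluated $J(x)$ or $T(x)$ at certain units. Radchenko and Zagier \cite{RZ} expressed $J(n+\sqrt{n^2\pm1})$ through Kronecker limit constants. They remarked that there seems to be no general formula for individual values of $F$, although many linear combinations can be evaluated, either by functional equations or by the limit formula. This leaves the question of which combinations are of this kind.

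We answer it by a criterion modelled on the Dehn invariant of a polyhedron and on the definition of the Bloch group (Theorems \ref{main} and \ref{converse}). Combinations satisfying the criterion are called \emph{special}. For a single value the answer is short:
\[
\FF(x;u,v)\ \text{is special}\iff x\ \text{is a unit},\quad u=v,\quad u^{N(x-1)}=1 .
\]
Special combinations reduce to class invariants $\A$, of which the Kronecker limit formula computes only the sum over a pair of conjugate classes. The imaginary part of each $\A$ has a closed form (Theorem \ref{klf}). The difference over a pair of conjugate classes occurs as the single integral $T(n+\sqrt{n^2+1})$ with $n$ even. This leads to evaluations such as
\[
\int_0^1\frac{\tan^{-1}\bigl(t^{2+\sqrt5}\bigr)}{1+t^2}\,dt=\frac{\pi^2}{96}.
\]

Two things are not proved here. First, the closed forms for $J(x)$ at general units in \cite{RZ,CK} depend on Stark's conjecture for totally even characters. We have not been able to prove that conjecture, and those statements remain conditional. Second, our converse concerns what functional equations can achieve. It does not exclude accidental equalities between numbers.

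The results are stated in Sections \ref{s2}--\ref{s4} and proved in Section \ref{s5}. Section \ref{s6} contains a table and a conjecture.

\section{Values of $\FF(x;u,v)$ at real quadratic irrationals}\label{s2}

Fix a real quadratic field $K\subset\mathbb{R}$, with conjugation $\lambda\mapsto\lambda'$, norm $N$ and trace $\tr$. From now on $u,v$ are roots of unity. The integral \eqref{def} converges for $v\ne1$, and we complete the definition by
\[
\FF(x;u,1):=-\FF(1/x;1,u)\quad(u\neq1),\qquad \FF(x;1,1):=F(x)-F(1).
\]
Let $\D$ be the $\Qb$-span of all determinations of $\Li(a)$ and $\log a\log b$, where $a,b\in K(\mu_\infty)^\times$. We write $\equiv$ for congruence modulo $\D$. Let $\Lambda$ be the $\Qb$-span of the logarithms of all non-zero algebraic numbers.

\subsection{The Dehn invariant}
A \emph{symbol} is a finite formal sum $\xi=\sum c_j[x_j;u_j,v_j]$ with $c_j\in\Qb$ and $0<x_j\in K\setminus\Q$. Its value is $\FF(\xi)=\sum c_j\FF(x_j;u_j,v_j)$.

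Each $\lambda\in K^\times$ is a positive rational multiple of $mx+n$ for a unique pair of coprime integers $m,n$. Put
\begin{equation}\label{dehn}
\omega_{x,u,v}(\lambda)=\frac{|x-x'|\,\Li(u^mv^n)}{|N(mx+n)|},\qquad
\delta[x;u,v](\lambda)=\omega_{x,u,v}(x\lambda)-\omega_{x,u,v}(\lambda).
\end{equation}
Extending linearly, we obtain a function $\delta\xi$ on $K^\times$, the \emph{Dehn invariant} of $\xi$. We call $\xi$, or by abuse of language its value, \emph{special} if $\delta\xi=0$.

\subsection{Class invariants}
Let $\fa\subset K$ be a lattice and $\eta:\fa\to\mathbb{C}^\times$ an additive character of finite order. Let $\epsilon>1$ be the least totally positive unit preserving $\fa$ and $\eta$. Let $\cdots<A_0<A_1<\cdots$ be the points of $\fa$ on the boundary of the convex hull of its totally positive elements. Consecutive $A_j$ form a basis of $\fa$, and $A_{j+r}=\epsilon A_j$ for some $r$ (see \cite{Z}). Define the \emph{cycle} of $(\fa,\eta)$ and its value by
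\[
\xi(\fa,\eta)=\sum_{j=1}^{r}\bigl[A_j/A_{j-1};\,\eta(A_j),\eta(A_{j-1})\bigr],\qquad
\A(\fa,\eta)=\FF\bigl(\xi(\fa,\eta)\bigr).
\]
We omit $\eta$ when it is trivial.

\begin{theorem}[Reduction]\label{main}
If $\delta\xi=0$, there are finitely many pairs $(\fa_i,\eta_i)$ and numbers $b_i\in\Qb$ such that
\[
\FF(\xi)\equiv\sum_i b_i\,\A(\fa_i,\eta_i).
\]
\end{theorem}

By a \emph{functional equation} we mean any identity
\begin{equation}\label{fe}
\sum_j c_j\,\FF(M_jz;u_j,v_j)=E(z),\qquad c_j\in\Qb,\quad M_j\in\mathrm{GL}_2(\Q),
\end{equation}
valid on an open interval where all $M_jz$ are positive, in which $E$ can be continued analytically along every path in $\mathbb{C}$ avoiding some finite set. For instance, $E$ may be any polynomial in algebraic functions and their logarithms and dilogarithms. This includes the two-, three- and six-term equations and the duplication formulas of \cite{CK}, and the Hecke equations of \cite{RZ}. The \emph{specialization} of \eqref{fe} at a point $x\in K\setminus\Q$ of the interval is the symbol $\sum c_j[M_jx;u_j,v_j]$.

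\begin{theorem}[Converse]\label{converse}
The invariant $\delta$ vanishes on every cycle and on every specialization of every functional equation. Hence a symbol with $\delta\xi\ne0$ cannot be transformed into a combination of cycles by functional equations.
\end{theorem}

\subsection{Evaluation of the class invariants}
Put $\mathrm{vol}(\fa)=|A_1A_0'-A_1'A_0|$ and define the Kronecker limit constant $\varrho(\fa,\eta)$ by
\begin{equation}\label{rho}
\mathrm{vol}(\fa)\sum_{\substack{\lambda\in\fa/\langle\epsilon\rangle\\ \lambda\gg0}}\frac{\eta(\lambda)}{N(\lambda)^{s}}
=c\Bigl(\frac1{s-1}+2\gamma\Bigr)+\varrho(\fa,\eta)+O(s-1),
\end{equation}
where $c$ is the residue and $\gamma$ is Euler's constant. Write $\eta'(\lambda)=\eta(\lambda')$.

\begin{theorem}\label{klf}
\textup{(1)} We have $\A(\fa,\eta)+\A(\fa',\eta')\equiv\varrho(\fa,\eta)$.

\textup{(2)} If $\xi$ is special and has real coefficients, then $\im\FF(\xi)\in\pi\Lambda+\D$.
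\end{theorem}

Part (1) is the known limit formula \cite{Z,N,CK2} read modulo $\D$. We include its short proof because part (2) needs it in this form. The deep input to part (2) is the following recent result.

\begin{theorem}[Radchenko and Wheeler {\cite[Theorem 1 and \S2.3]{RW}}]\label{rw}
Let $\mathfrak{f}\neq\mathcal{O}_K$ be a non-zero integral ideal, $\infty_2$ a real place of $K$, and $\mathfrak{c}$ a ray class modulo $\mathfrak{f}\infty_2$. Let $\mathfrak{r}$ be the class of $(t)$, where $t$ is $1$ modulo $\mathfrak{f}$ and negative at $\infty_2$. Then $\exp\bigl(\zeta'(0,\mathfrak{c})-\zeta'(0,\mathfrak{r}\mathfrak{c})\bigr)$ is algebraic.
\end{theorem}

\section{The special points of $\FF(x;u,v)$, $F(x)$ and $J(x)$}\label{s3}

\begin{theorem}\label{single}
Let $x>0$ be a quadratic irrational. The symbol $[x;u,v]$ is special if and only if $x$ is a unit, $u=v$ and $u^{N(x-1)}=1$. In particular, $F(x)$ is special exactly when $x$ is a unit, and $J(x)$ is special exactly when $x$ is a unit of even trace.
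\end{theorem}

Thus the points $n+\sqrt{n^2\pm1}$ of \cite[Theorem 5]{RZ} and their reciprocals are all the special points of $J(x)$. For units of norm $1$, the dilogarithmic term in Theorem \ref{klf}(2) can be made explicit.

\begin{corollary}\label{imag}
Let $\epsilon>1$ be a quadratic unit of norm $1$, and let $u\ne1$ satisfy $u^{\tr\epsilon-2}=1$. Then
\[
\im\FF(\epsilon;u,u)+\tfrac12(\epsilon-\epsilon^{-1})\im\Li(u)\in\pi\Lambda .
\]
\end{corollary}

For example, take $u=i$ and $\epsilon=n+\sqrt{n^2-1}$, and let $\mathsf{G}$ be Catalan's constant. For every odd $n\geq3$, whatever the class number,
\[
\frac1\pi\left(\int_0^1\frac{\frac12\log(1+t^{2\epsilon})+t\tan^{-1}(t^\epsilon)}{1+t^2}\,dt+\sqrt{n^2-1}\;\mathsf{G}\right)
\]
is a linear form in logarithms of algebraic numbers.

\section{Properties of $T(x)$}\label{s4}

\subsection{The special points of $T(x)$}
We regard $T(x)$ as the value of the symbol given by \eqref{Tdef}. Put $\fa_\pm=\{mx+n: m,n\in\Z,\ 4\mid m\mp n\}$.

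\begin{theorem}\label{Tspecial}
Let $x>0$ be a quadratic irrational. Then $T(x)$ is special if and only if $x$ or $1/x$ is of one of the forms
\[
\textup{(I)}\ \ n+\sqrt{n^2-1}\quad(n\geq3\text{ odd}),\qquad
\textup{(II)}\ \ n+\sqrt{n^2+1}\quad(n\geq2\text{ even}).
\]
Modulo $\D$, the value $T(x)$ is a rational multiple of $\varrho(\fa_+)-\varrho(\fa_-)$ in case \textup{(I)}, and of $\A(\fa_+)-\A(\fa_+')$ in case \textup{(II)}.
\end{theorem}

The values of $T(x)$ tabulated in \cite{CK}, which come from \cite{MW}, all belong to family (I). In family (II) the two conjugate invariants occur with opposite signs, so the limit formula says nothing about them.

\subsection{Relation between $T(x)$ and $F(x)$}
Let $\RL(y)=\Li(y)+\frac12\log y\log(1-y)$ be the Rogers dilogarithm. For $0<y<1$ put
\[
R(y)=\RL(y)+\RL\Bigl(\frac{y}{1+y}\Bigr)=\Li(y)-\Li(-y)+\frac12\log y\,\log\frac{1-y}{1+y}.
\]
We also use the modified Herglotz function of \cite{RZ},
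\[
G(x)=F(x)-F(1)+\frac{\pi^2}{12}\Bigl(x-2+\frac1x\Bigr)-\frac{\log^2x}{4}.
\]

\begin{theorem}\label{TF}
For $x>1$ we have $4T(x)=\frac{\pi^2}{24}-R(1/x)-\Psi(x)$, where
\[
\Psi(x)=G\Bigl(\frac{4x}{x+1}\Bigr)+G\Bigl(\frac{x+1}4\Bigr)-G\Bigl(\frac{x-1}4\Bigr)-G\Bigl(\frac{4x}{x-1}\Bigr).
\]
\end{theorem}

\subsection{Special values of $T(x)$}
We have not found the following evaluations in the literature.

\begin{corollary}\label{three}
We have $T(2+\sqrt5)=\frac{\pi^2}{96}$ and
\[
T(4+\sqrt{17})=\frac{\pi^2}{32}-\frac12R(\sqrt{17}-4),\qquad
T(8+\sqrt{65})=\frac{\pi^2}{96}-\frac14R(\sqrt{65}-8).
\]
\end{corollary}

\section{Proofs}\label{s5}

We write each value as a sum over a cone, in the manner of Zagier \cite{Z} and Shintani \cite{Sh}, and then move the cones by elements of $K^\times$. The adelic bookkeeping is related to Kubert's universal distribution \cite{Ku} and to Spiess's treatment of Shintani cocycles \cite{Sp}.

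\subsection{Sums over sectors}
Embed $K$ in $\mathbb{R}^2$ by $\lambda\mapsto(\lambda,\lambda')$, and put $\sigma(\lambda)=\lambda'/\lambda$. Let $\mathcal{S}$ be the space of functions $\varphi:K\to\Qb$ which are supported on a lattice and periodic under a lattice. The mean value $\mu(\varphi)$ per unit area is an algebraic number. The group $K_{>0}$ of positive elements acts on $\mathcal{S}$ by
\[
(t\varphi)(\lambda)=|N(t)|\,\varphi(\lambda/t).
\]
We shall often use that $\D$ contains every convergent integral $\int\log f\,d\log g$ along a segment with endpoints in $K\cup\{\infty\}$, when $f,g$ are rational functions that split into linear factors over $K(\mu_\infty)$.

\begin{lemma}\label{cut}
Let $C$ be a closed sector spanned by two elements of $K_{>0}$. Let $h$ and $\nu>0$ be smooth on $C\setminus\{0\}$ and homogeneous of degrees $-2$ and $1$. Then
\[
\sum_{0\neq\lambda\in C,\ \nu(\lambda)\le X}\varphi(\lambda)h(\lambda)=(\log X+\gamma)\,\mu(\varphi)\int h(1,\sigma)\,d\sigma+B+o(1)
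\]
as $X\to\infty$, the integral being over the slopes in $C$. Replacing $\nu$ by $\nu^*$ adds $\mu(\varphi)\int h(1,\sigma)\log\frac{\nu(1,\sigma)}{\nu^*(1,\sigma)}\,d\sigma$ to the constant $B$.
\end{lemma}

\begin{proof}
On each period parallelogram of $\varphi$, compare the sum with $\mu(\varphi)$ times the integral of $h$. At distance $\rho$ from the origin, the error is $O(\rho^{-3})$ for an interior cell and $O(\rho^{-2})$ for a cell meeting an edge of $C$. Both kinds of error are summable. The cells meeting $\nu=X$ contribute $O(1/X)$ in total. So the sum differs from $\mu(\varphi)\iint_{\lambda\ge1,\,\nu\le X}h$ by a quantity whose limit exists and does not depend on $\nu$. Since $d\lambda\,d\lambda'=\lambda\,d\lambda\,d\sigma$, both claims follow.
\end{proof}

We call $B$ the \emph{regularized sum}. Below, $h(1,\sigma)\,d\sigma$ is always an algebraic multiple of a form $d\log g$ as above, and $\nu$ is either a linear form with coefficients in $K$ or $\sqrt{\lambda\lambda'}$. Hence \emph{modulo $\D$ the regularized sum does not depend on the cutoff $\nu$}.

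For $p,q,\lambda\in K_{>0}$ and $a\in K^\times$ put
\[
w_{p,q}(\lambda)=\tfrac12\operatorname{sgn}\bigl(\sigma(p)-\sigma(\lambda)\bigr)-\tfrac12\operatorname{sgn}\bigl(\sigma(q)-\sigma(\lambda)\bigr),\qquad
\kappa_a(\lambda)=\frac{a'}{\lambda\tr(a\lambda)} .
\]
The weight $w_{p,q}$ is supported on the sector spanned by $p$ and $q$. Choose $a$ so that $\tr(a\lambda)$ has no zero on this sector apart from the origin; it suffices that $|a/a'|$ be large. Let $S(p,q;\varphi)$ be the regularized sum of $w_{p,q}\,\varphi\,\kappa_a$. Each edge of the sector contributes a $\Qb$-combination of dilogarithms of roots of unity, so the edges may be ignored modulo $\D$.

Let $\varphi_{x,u,v}$ be the function on $\Z x+\Z$ with $\varphi_{x,u,v}(mx+n)=|x-x'|u^mv^n$, extended by zero.

\begin{proposition}\label{S}
Modulo $\D$, the number $S(p,q;\varphi)$ does not depend on $a$, and
\begin{gather}
S(p,q;\varphi)+S(q,r;\varphi)\equiv S(p,r;\varphi),\qquad S(tp,tq;t\varphi)\equiv S(p,q;\varphi)\quad(t\in K_{>0}),\label{Sprop}\\
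S(1,x;\varphi_{x,u,v})\equiv\FF(x;u,v).\label{SF}
\end{gather}
\end{proposition}

\begin{proof}
We have
\[
\kappa_a-\kappa_b=\frac{a'b-ab'}{kl},\qquad k=\tr(a\lambda),\quad l=\tr(b\lambda).
\]
Assume $a/b\notin\Q$, as otherwise this vanishes. Rescale $a$ and $b$ by rational numbers, which does not change $\kappa_a$ or $\kappa_b$. We may then suppose that $k,l$ are integers on the support of $\varphi$, and that the sector is $Pk\le l\le Qk$ with integers $0<P<Q$. Expanding $\varphi$ in characters, we are reduced to the sums
\[
\sum_{1\le k\le X}\frac{u^k}{k}\sum_{Pk\le l<Qk}\frac{v^l}{l}.
\]
If $(u,v)\ne(1,1)$, this converges by Lemma \ref{cut}. By Abel's theorem and dominated convergence, its limit is
\[
\int_0^1\frac{\log(1-uv^Qt^Q)-\log(1-uv^Pt^P)}{t(1-vt)}\,dt\in\D .
\]
If $u=v=1$, the sum is $(\log X+\gamma)\log(Q/P)+F(Q)-F(P)+o(1)$, and $F(Q)-F(P)\in\D$ by \cite[Theorem 3]{RZ}. This proves the independence of $a$.

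The first relation in \eqref{Sprop} follows from $w_{p,q}+w_{q,r}=w_{p,r}$, using the same $a$ three times. The second follows from $w_{tp,tq}(t\lambda)=\operatorname{sgn}(t')w_{p,q}(\lambda)$ and $\kappa_{a/t}(t\lambda)=\kappa_a(\lambda)/N(t)$.

For \eqref{SF}, choose $a$ with $\tr(a(mx+n))=m+n$, so that $a'=(x-1)/(x-x')$, and use the cutoff $m+n\le X$. Inside the sector $w_{1,x}=\operatorname{sgn}(x-x')$, so the summand is
\begin{equation}\label{summand}
\frac{(x-1)\,u^mv^n}{(mx+n)(m+n)}=\frac{u^mv^n}{m(m+n)}-\frac{u^mv^n}{m(mx+n)}.
\end{equation}
Suppose $(u,v)\ne(1,1)$. Insert a factor $\rho^{m+n}$ with $0<\rho<1$. Expanding the integral \eqref{def} shows that the sum over $m,n\geq1$ becomes $\FF(x;\rho u,\rho v)-\FF(1;\rho u,\rho v)$. This tends to $\FF(x;u,v)-\FF(1;u,v)$ as $\rho\to1$; when $v=1$, apply \eqref{two} first. As $\FF(1;u,v)\in\D$, we obtain \eqref{SF}.

If $u=v=1$, the sum of \eqref{summand} over $1\le m\le X$, $n\ge0$ is
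\[
\sum_{m\le X}\frac{\psi(mx)-\psi(m)}m=(\log X+\gamma)\log x+F(x)-F(1)+o(1).
\]
The terms with $m+n>X$ form a Riemann sum, in which those with $n>YX$ contribute $O(1/Y)$. It therefore tends to
$\int_0^\infty\frac{(x-1)\log(1+y)}{(x+y)(1+y)}\,dy\in\D$.
\end{proof}

\subsection{Sums along rays}
Let $\Gamma=K_{>0}/\Q_{>0}$ be the group of positive rays. For $\varphi\in\mathcal{S}$ and $\lambda\in K^\times$ put
\[
\omega_\varphi(\lambda)=\sum_{r\in\Q_{>0}}\frac{\varphi(r\lambda)}{|N(r\lambda)|}.
\]
Then $\omega_{t\varphi}(\lambda)=\omega_\varphi(\lambda/t)$, so $\Gamma$ acts by translation on $\mathcal{I}=\{\omega_\varphi:\varphi\in\mathcal{S}\}$. For $\varphi=\varphi_{x,u,v}$ we recover the function $\omega_{x,u,v}$ of \eqref{dehn}. Let $\mathbb{A}$ be the ring of finite adeles of $K$, and let $C_c^\infty$ denote locally constant, compactly supported functions with values in $\Qb$.

\begin{lemma}\label{adelic}
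\textup{(1)} If $\omega_\varphi$ vanishes on all but finitely many of the rays in some open sector, then $\varphi$ is a finite sum of functions $r\varphi_1-\varphi_1$ with $r\in\Q_{>0}$ and $\varphi_1\in\mathcal{S}$. In particular, $\omega_\varphi=0$.

\textup{(2)} There is a $\Gamma$-equivariant isomorphism $\mathcal{I}\cong C_c^\infty(\mathbb{A}^\times/\Q_{>0})$.
\end{lemma}

\begin{proof}
Identify $\mathcal{S}$ with $C_c^\infty(\mathbb{A})$. For a prime $\mathfrak{p}$ with uniformizer $\varpi$, define
\[
(P_\mathfrak{p}f)(y)=f(y)-\int_{\mathcal{O}_\mathfrak{p}^\times}f(ye/\varpi)\,de,
\]
where $de$ has total mass $1$. This sends the characteristic function of $\varpi^k\mathcal{O}_\mathfrak{p}$ to that of $\varpi^k\mathcal{O}_\mathfrak{p}^\times$. It fixes the functions whose average under $\mathcal{O}_\mathfrak{p}^\times$ is zero, and these vanish near $0$. So $P_\mathfrak{p}$ is a $K_\mathfrak{p}^\times$-equivariant isomorphism $C_c^\infty(K_\mathfrak{p})\to C_c^\infty(K_\mathfrak{p}^\times)$. The restricted tensor product is an isomorphism $P:\mathcal{S}\to C_c^\infty(\mathbb{A}^\times)$.

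Let $\|\cdot\|$ be the idele norm, so that $\|t\|=1/|N(t)|$ for $t\in K^\times$, and put
\[
(\Pi\varphi)(y)=\sum_{r\in\Q_{>0}}\|ry\|\,(P\varphi)(ry).
\]
Then $\Pi(t\varphi)(y)=(\Pi\varphi)(y/t)$. The group $\Q_{>0}$ acts freely on $\mathbb{A}^\times/U$ for every compact open subgroup $U$. Hence $\Pi$ maps $\mathcal{S}$ onto $C_c^\infty(\mathbb{A}^\times/\Q_{>0})$, and its kernel is spanned by the functions $r\varphi_1-\varphi_1$. These have $\omega=0$. So both assertions follow once we show that the hypothesis of (1) implies $\Pi\varphi=0$.

After replacing $\varphi$ by some $r\varphi$, we may assume that it is supported in $\widehat{\mathcal{O}}_K$. Call $y\in\widehat{\mathcal{O}}_K$ primitive if no rational prime divides it. For such $y$,
\[
\sum_{r\in\Q_{>0}}\frac{\varphi(ry)}{r^{2}}=\sum_{k\ge1}\frac{\varphi(ky)}{k^{2}}
\]
is continuous in $y$, and it equals $|N(y)|\omega_\varphi(y)$ if $y\in\mathcal{O}_K$. Every primitive residue class contains infinitely many primitive vectors of $\mathcal{O}_K$ in any given open sector. So this sum vanishes for all primitive $y$. Since every idele is a rational multiple of a primitive element, the left side vanishes on $\mathbb{A}^\times$.

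The same is then true with $\varphi$ replaced by $\prod_{\mathfrak{p}\in\Sigma}P_\mathfrak{p}\,\varphi$, for any finite set $\Sigma$. As $\Sigma$ grows, these functions stay uniformly bounded and supported in $\widehat{\mathcal{O}}_K$, and they converge pointwise on $\mathbb{A}^\times$ to $P\varphi$. Dominated convergence gives $\Pi\varphi=0$.
\end{proof}

Let $\mathrm{Div}^0$ be the space of formal $\Qb$-combinations of elements of $\Gamma$ of degree zero. Let $\mathcal{H}$ be the quotient of $\mathrm{Div}^0\otimes\mathcal{I}$ by the relations $tD\otimes t\omega=D\otimes\omega$ for $t\in\Gamma$. Write $\langle p,q;\omega\rangle$ for the class of $([q]-[p])\otimes\omega$. By \eqref{Sprop} and Lemma \ref{adelic}(1), there are well-defined linear maps
\begin{align*}
S&:\mathcal{H}\to\mathbb{C}/\D, &\langle p,q;\omega_\varphi\rangle&\mapsto S(p,q;\varphi),\\
\partial&:\mathcal{H}\to\mathcal{I}, &\langle p,q;\omega\rangle&\mapsto q^{-1}\omega-p^{-1}\omega .
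\end{align*}
Define the class $\{\xi\}\in\mathcal{H}$ of a symbol linearly by $\{[x;u,v]\}=\langle1,x;\omega_{x,u,v}\rangle$. By \eqref{SF} and \eqref{dehn},
\begin{equation}\label{key}
S\{\xi\}\equiv\FF(\xi),\qquad \partial\{\xi\}=\delta\xi .
\end{equation}
If $\epsilon\omega=\omega$, then $\langle\epsilon,\epsilon p;\omega\rangle=\langle1,p;\omega\rangle$, and therefore
\begin{equation}\label{loop}
\langle p,\epsilon p;\omega\rangle=\langle1,\epsilon;\omega\rangle,\qquad \langle1,\epsilon^k;\omega\rangle=k\langle1,\epsilon;\omega\rangle .
\end{equation}

Let $\varphi_{\fa,\eta}$ be the function $\mathrm{vol}(\fa)\eta$ on $\fa$, extended by zero, and let $\omega_{\fa,\eta}$ be its image in $\mathcal{I}$. These functions span $\mathcal{S}$. Translating the $j$-th term of a cycle by $A_{j-1}$ turns it into $\langle A_{j-1},A_j;\omega_{\fa,\eta}\rangle$. Hence
\begin{equation}\label{cycle}
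\{\xi(\fa,\eta)\}=\langle A_0,\epsilon A_0;\omega_{\fa,\eta}\rangle=\langle1,\epsilon;\omega_{\fa,\eta}\rangle .
\end{equation}

\subsection{Proofs of the reduction theorem and its converse}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{key}, it suffices to show that $\ker\partial$ is spanned by classes of cycles. Let $\beta\in\ker\partial$. Under Lemma \ref{adelic}(2), the finitely many functions occurring in $\beta$ become finitely supported functions on the discrete group $Y=\mathbb{A}^\times/\Q_{>0}U$, for some compact open subgroup $U$. Every point of $Y$ has the same stabilizer in $\Gamma$. It consists of the rays of the positive units lying in $U$, so it is generated by a unit $\epsilon>1$.

Choose one point in each $\Gamma$-orbit of $Y$, and let $\omega_i\in\mathcal{I}$ correspond to their characteristic functions. By the relations defining $\mathcal{H}$, we can represent $\beta$ by a finite sum $\sum_iD_i\otimes\omega_i$ with $D_i=\sum_pn_{i,p}[p]\in\mathrm{Div}^0$. Then
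\[
0=\partial\beta=\sum_i\sum_pn_{i,p}\,p^{-1}\omega_i .
\]
The functions $p^{-1}\omega_i$, for $p\in\Gamma/\langle\epsilon\rangle$ and all $i$, are linearly independent. So each $D_i$ has degree zero on every coset of $\langle\epsilon\rangle$, and is a combination of divisors $[\epsilon p]-[p]$. By \eqref{loop}, $\beta$ is a combination of the classes $\langle1,\epsilon;\omega_i\rangle$.

Finally, write each $\omega_i$ as a combination of functions $\omega_{\fa,\eta}$, and replace $\epsilon$ by a totally positive power preserving all the pairs that occur. Then \eqref{loop} and \eqref{cycle} express $\beta$ through cycles.
\end{proof}

For the converse we read off $\omega$ from the singularities of $\FF$ on the negative axis.

\begin{lemma}\label{res}
The function $\FF(z;u,v)$ extends holomorphically to $\mathbb{C}\setminus(-\infty,0]$. If $m,n$ are coprime positive integers and $z\to-n/m$ non-tangentially from either half-plane, then
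\[
(z+n/m)\,\FF(z;u,v)\longrightarrow-\Li(u^mv^n)/m^2 .
\]
\end{lemma}

\begin{proof}
For $v\neq1$, expanding the logarithm in \eqref{def} gives
\[
\FF(z;u,v)=-\sum_{k\ge1}\frac{u^k}{k}f(kz),\qquad f(y)=\sum_{l\ge1}\frac{v^l}{y+l}.
\]
The function $F(z)$ has the same form, with $u=1$ and $f(y)=\log y-\psi(y)$. In both cases $f(y)\ll1/\operatorname{dist}(y,(-\infty,0])$, by partial summation or by the Euler--Maclaurin formula. This gives the continuation.

It also shows that the $k$-th term, multiplied by $z+n/m$, is $O(k^{-2})$ uniformly in a non-tangential approach. This product tends to $0$ unless $k=jm$, and then it tends to $-u^{jm}v^{jn}/(jm)^2$. Summing over $j$ gives the limit. The case $v=1\neq u$ follows from the substitution $z\mapsto1/z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
For cycles the assertion follows from \eqref{key} and \eqref{cycle}. Let $\xi$ be the specialization of \eqref{fe} at $x$. We show that $\{\xi\}=0$.

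Consider one term, with $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Changing the sign of $M$ if necessary, assume that $q=ax+b$ and $p=cx+d$ are positive. The class of $[Mx;u,v]$ is $\langle p,q;\omega\rangle$, where for coprime $m,n$
\[
\omega(mq+np)=\frac{|\det M|\,|x-x'|\,\Li(u^mv^n)}{|N(mq+np)|}.
\]
Let $z_0\in\Q$ with $Mz_0\ne0,\infty$, and put $\lambda=|x-z_0|$. We have $Mz_0=-n/m$ exactly when $mq+np=(ma+nc)(x-z_0)$. So $Mz_0<0$ exactly when $\lambda$ lies inside the sector spanned by $p$ and $q$. In that case
\[
w_{p,q}(\lambda)=\operatorname{sgn}\bigl((x-x')\det M\bigr),\qquad
\frac{d(Mz)}{dz}\Big|_{z_0}=\frac{(ma+nc)^2}{m^2\det M}.
\]
By Lemma \ref{res}, for either sign of $Mz_0$,
\[
\lim_{h\to0^+}ih\,\FF\bigl(M(z_0+ih);u,v\bigr)=-\frac{|N(\lambda)|}{x-x'}\,w_{p,q}(\lambda)\,\omega(\lambda).
\]

The left side of \eqref{fe} is holomorphic in the upper half-plane. By the hypothesis on $E$, it is bounded near all but finitely many $z_0$. As $z_0$ varies, $\lambda$ runs through all positive rays except that of $1$. Hence $\sum_jc_jw_{p_j,q_j}(\lambda)\omega_j(\lambda)=0$ for all but finitely many $\lambda\in\Gamma$.

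On each open sector between consecutive rays among the $p_j$ and $q_j$, the weights are constant. By Lemma \ref{adelic}(1), the corresponding combination of the $\omega_j$ is zero in $\mathcal{I}$. The map $[q]-[p]\mapsto w_{p,q}$ embeds $\mathrm{Div}^0$ in the step functions of $\sigma$, since a divisor is recovered from the jumps. Therefore $\sum_jc_j([q_j]-[p_j])\otimes\omega_j=0$.
\end{proof}

\subsection{Evaluation of the class invariants}

\begin{proof}[Proof of Theorem \ref{klf}]
Fix a totally positive unit $\epsilon>1$. For $\varphi\in\mathcal{S}$ with $\epsilon\varphi=\varphi$, put $Z(s,\varphi)=\sum\varphi(\lambda)N(\lambda)^{-s}$, summed over $\lambda\gg0$ modulo $\epsilon$. Define $\varrho(\varphi)$ from its Laurent expansion as in \eqref{rho}. By partial summation, $\varrho(\varphi)$ is the regularized sum of $w_{1,\epsilon}\,\varphi/N$ with the cutoff $\sqrt{N(\lambda)}\le X$.

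Let $\varphi'(\lambda)=\varphi(\lambda')$. We have $S(1,\epsilon;\varphi')\equiv S(\epsilon',1;\varphi')$. Take $a=1$ and substitute $\lambda\mapsto\lambda'$ in the latter sum. Since $\frac1{\lambda\tr\lambda}+\frac1{\lambda'\tr\lambda}=\frac1{N(\lambda)}$, we find
\begin{equation}\label{sum}
S(1,\epsilon;\varphi)+S(1,\epsilon;\varphi')\equiv\varrho(\varphi).
\end{equation}
With \eqref{cycle}, this proves (1).

Now let $\varphi$ be odd. The next step is a counterpart of Yamamoto's factorization of Shintani's invariant \cite{Y}. Choose $\tau\in K_{>0}$ with $\tau'=-\tau$. By \eqref{loop}, $S(1,\epsilon;\tau\varphi_1)\equiv S(1,\epsilon;\varphi_1)$ for every $\epsilon$-invariant $\varphi_1$. Since $\varphi$ is odd, $(\tau\varphi)'=-\tau(\varphi')$. Adding \eqref{sum} for $\varphi$ and for $\tau\varphi$ therefore gives
\begin{equation}\label{odd}
2S(1,\epsilon;\varphi)\equiv Z(1,\varphi)+Z(1,\tau\varphi).
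\end{equation}

We claim that
\begin{equation}\label{Zodd}
Z(1,\varphi)\in\pi\Lambda\qquad\text{for every odd }\varphi\in\mathcal{S}.
\end{equation}
Here we may replace $\epsilon$ by a power. Write $\varphi$ as a combination of differences of the characteristic functions of $y+\mathfrak{b}$ and $-y+\mathfrak{b}$, with $\mathfrak{b}$ a fractional ideal. Up to an integer factor and the $s$-th power of a rational number, each difference contributes $\zeta(s,\mathfrak{c})-\zeta(s,\mathfrak{c}\mathfrak{r}_1\mathfrak{r}_2)$ to $Z(s,\varphi)$. Here $\mathfrak{c}$ is a narrow ray class, and $\mathfrak{r}_1,\mathfrak{r}_2$ are the sign classes at the two real places.

So $Z(1,\varphi)$ is a $\Qb$-combination of values $L(1,\chi)$, where $\chi$ is primitive and odd at exactly one real place. Such a $\chi$ has non-trivial finite conductor, and its gamma factor is $(2\pi)^{-s}\Gamma(s)$. By the functional equation, $L(1,\chi)$ is an algebraic multiple of $\pi L'(0,\bar\chi)$. Theorem \ref{rw}, applied at the place where $\chi$ is odd, shows that
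\[
L'(0,\bar\chi)=\tfrac12\sum_\mathfrak{c}\bar\chi(\mathfrak{c})\bigl(\zeta'(0,\mathfrak{c})-\zeta'(0,\mathfrak{r}\mathfrak{c})\bigr)\in\Lambda .
\]
This proves \eqref{Zodd}.

Finally, let $\xi$ be special with real coefficients. The proof of Theorem \ref{main} gives $\{\xi\}=\langle1,\epsilon;\omega_\varphi\rangle$ for some $\varphi$ and some totally positive $\epsilon$ fixing it. Inverting all $u_j,v_j$ conjugates $\FF(\xi)$ and replaces $\varphi(\lambda)$ by $\varphi(-\lambda)$. Hence $2i\im\FF(\xi)\equiv S(1,\epsilon;\varphi^-)$, where $\varphi^-(\lambda)=\varphi(\lambda)-\varphi(-\lambda)$. Now \eqref{odd} and \eqref{Zodd} give (2).
\end{proof}

\subsection{Proofs of the results on special points}
Write $x^2=ax+b$ with $a,b\in\Q$. On the coordinates $\mathbf{w}=(m,n)$ of $mx+n$, multiplication by $x$ acts as $(m,n)\mapsto(am+n,bm)$. Let $g$ be the primitive integral matrix which is a positive multiple of this map, and let $d=|\det g|$. For primitive $\mathbf{w}$, write $g\mathbf{w}=e(\mathbf{w})\mathbf{w}^*$ with $\mathbf{w}^*$ primitive and $e(\mathbf{w})\ge1$.

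Consider a symbol whose terms all have first entry $x$, and let $c(\mathbf{w})$ be the corresponding combination of the numbers $\Li(u^mv^n)$. Since $g$ multiplies absolute norms by $d$, the symbol is special if and only if
\begin{equation}\label{crit}
e(\mathbf{w})^2\,c(\mathbf{w}^*)=d\,c(\mathbf{w})\qquad\text{for all primitive }\mathbf{w}.
\end{equation}
Also, $g=k\left(\begin{smallmatrix}a&1\\b&0\end{smallmatrix}\right)$ with $k,ka,kb\in\Z$, and $d=k|kb|$. So $d=1$ if and only if $a\in\Z$ and $b=\pm1$, that is, if and only if $x$ is a unit.

\begin{proof}[Proof of Theorem \ref{single}]
For $|z|=1$ we have $|\Li(z)|\le\pi^2/6$, with equality only at $z=1$. Also
\[
|\Li(z)|\ge\operatorname{Re}\frac{\Li(z)}z=\int_0^1\operatorname{Re}\frac{-\log t}{1-zt}\,dt\ge\int_0^1\frac{-\log t}{1+t}\,dt=\frac{\pi^2}{12},
\]
with equality only at $z=-1$. As $g$ is primitive, some $\mathbf{w}$ has $e(\mathbf{w})=1$. For this $\mathbf{w}$, \eqref{crit} forces $d\le2$. If $d=2$, it forces $\Li(1)=2\Li(-1)$, which is false because the signs differ. So $d=1$.

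The function $\Li$ is injective on the unit circle: its real part determines $z$ up to conjugation, and its imaginary part has the sign of $\im z$. Hence \eqref{crit} now says that $u^{am+n}v^{bm}=u^mv^n$ for all primitive $(m,n)$. This means $u=v$ and $u^{a+b-1}=1$. It remains to note that $N(x-1)=1-a-b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{imag}]
The function $\varphi(m\epsilon+n)=u^{m+n}$ is $\epsilon$-invariant. By Abel summation, as in Proposition \ref{S},
\[
\FF(\epsilon;u,u)-\FF(\epsilon';u,u)=(\epsilon-\epsilon')\sum_{m,n\ge1}\frac{u^{m+n}}{N(m\epsilon+n)}=(\epsilon-\epsilon')\bigl(Z(1,\varphi)-\Li(u)\bigr).
\]
Adding \eqref{two} gives
\[
\FF(\epsilon;u,u)+\tfrac12(\epsilon-\epsilon')\Li(u)=-\tfrac12\log^2(1-u)+\tfrac12(\epsilon-\epsilon')Z(1,\varphi).
\]
Take imaginary parts. We have $\arg(1-u)\in\pi\Q$, and $\im\varphi$ is odd, so \eqref{Zodd} applies.
\end{proof}

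\begin{proof}[Proof of Theorem \ref{Tspecial}]
Let $\chi_4$ be the non-trivial character modulo $4$. The symbol \eqref{Tdef} corresponds to
\[
\varphi(mx+n)=-|x-x'|\,\chi_4(mn),\qquad\text{that is,}\qquad \varphi=-\tfrac14(\varphi_{\fa_+}-\varphi_{\fa_-}).
\]
Thus $c(m,n)=-\frac{\pi^2}8\chi_4(mn)$. If the symbol is special, \eqref{crit} gives $e(m,n)^2=d$ whenever $m,n$ are odd and coprime. Applied to $(1,1)$ and $(1,-1)$, this shows that the integer $\sqrt d$ divides $2g$. Hence $d=1$ or $d=4$.

If $d=4$, the kernel of $g$ modulo $2$ is spanned by $(1,1)$. The Smith normal form gives a primitive $\mathbf{w}$ with $e(\mathbf{w})=4$. It lies in this kernel, so its entries are odd, contradicting $e(\mathbf{w})^2=4$. So $d=1$.

Now \eqref{crit} reads $\chi_4\bigl(bm(am+n)\bigr)=\chi_4(mn)$. Taking $(m,n)=(1,0)$ shows that $a$ is even. The condition then holds exactly when $b=-1$ and $a/2$ is odd, or $b=1$ and $a/2$ is even. These are the families (I) and (II).

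In both cases $x\fa_\pm=\fa_\pm$. By \eqref{loop} and \eqref{cycle}, $T(x)$ is congruent to a rational multiple of $\A(\fa_+)-\A(\fa_-)$. From $x'=a-x$ we find $\fa_\pm'=\fa_\pm$ in case (I) and $\fa_+'=\fa_-$ in case (II). In case (I), apply Theorem \ref{klf}(1).
\end{proof}

\subsection{Proofs of the formulas for $T(x)$}
We need three facts from \cite[\S2 and the proof of Theorem 2]{RZ}. The first two are $G(1/y)=-G(y)$ and
\begin{equation}\label{3term}
G(y+1)=G(y)+G\Bigl(1+\frac1y\Bigr)+\RL\Bigl(\frac y{y+1}\Bigr)-\frac{\pi^2}{12}\qquad(y>0).
\end{equation}
For the third, let $a,b>0$ and $C_{a,b}(t)=\frac14\bigl(\coth\frac{at}2\coth\frac{bt}2-1\bigr)$. Then, as $s\to1^+$,
\begin{equation}\label{mellin}
\int_0^\infty C_{a,b}(t)\,t^s\,dt=\frac1{ab(s-1)}+\frac1{b^2}G'\Bigl(\frac ab\Bigr)-\frac{\log(ab)}{2ab}+O(s-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{TF}]
The identity $\coth(y/2)\sinh2y=2\cosh y+2\cosh^2y$ gives
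\[
\frac1{4\cosh(xt)\cosh t}=C_{4x,x+1}(t)+C_{x+1,4}(t)-C_{x-1,4}(t)+C_{x-1,4x}(t).
\]
The integral of $t$ times the left side over $(0,\infty)$ is $-T'(x)$. In each of the four terms, $\frac d{dx}(a/b)=4/b^2$. So \eqref{mellin} yields
\[
-4T'(x)=\Psi'(x)-\frac1{2x}\log\frac{x+1}{x-1}-\frac{\log x}{x^2-1}=\frac d{dx}\Bigl(\Psi(x)+R(1/x)\Bigr).
\]
As $x\to\infty$, the functions $T(x)$, $R(1/x)$ and $F(x)$ tend to $0$, and hence $\Psi(x)\to\pi^2/24$. This fixes the constant of integration.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
We compute $\Psi(x)$ for $x=n+\sqrt{n^2+1}$, using $x^2-1=2nx$.

For $n=8$ we have $\frac{4x}{x\pm1}=\frac{x\mp1}4$, so $\Psi(x)=0$.

For $n=4$, put $A=\frac{x-1}2$ and $B=1+\frac1A=\frac{x+1}{x-1}$. Then
\[
\Psi(x)=G(A)+G(B+1)-G(1+1/B)-G(A+1).
\]
Applying \eqref{3term} at $A$ and at $B$, and writing $y=1/x$, we get
\[
\Psi(x)=\RL\Bigl(\frac{1+y}2\Bigr)-\RL\Bigl(\frac{1-y}{1+y}\Bigr)=R(y)-\frac{\pi^2}{12}.
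\]
The last equality holds for all $0<y<1$, since both sides have the same derivative and the same limit at $0$.

For $n=2$ we have $\Psi(x)=G(x-1)+G\bigl(\frac x{x-1}\bigr)+G\bigl(1+\frac1x\bigr)-G(x+1)$. Applying \eqref{3term} at $x-1$ and at $x$ gives
\[
\Psi(x)=\frac{\pi^2}6-\RL\Bigl(1-\frac1x\Bigr)-\RL\Bigl(\frac x{x+1}\Bigr)=R(1/x)-\frac{\pi^2}6 .
\]
Landen's value $\Li(\sqrt5-2)-\Li(2-\sqrt5)=\frac{\pi^2}{12}-\frac32\log^2\frac{1+\sqrt5}2$ \cite[Chapter 1]{L} gives $R(\sqrt5-2)=\pi^2/12$.

The three formulas now follow from Theorem \ref{TF}.
\end{proof}

\section{A table of special values of $T(x)$ and a conjecture}\label{s6}

The last column below follows from the equation $T(x)+T(1/x)=\pi^2/16$ of \cite{CK}.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c||c|c|}
\hline
$x$ & $T(x)$ & $T(1/x)$\\ \hline
$2+\sqrt5$ & $\frac{\pi^2}{96}$ & $\frac{5\pi^2}{96}$\\ \hline
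$4+\sqrt{17}$ & $\frac{\pi^2}{32}-\frac12R(1/x)$ & $\frac{\pi^2}{32}+\frac12R(1/x)$\\ \hline
$8+\sqrt{65}$ & $\frac{\pi^2}{96}-\frac14R(1/x)$ & $\frac{5\pi^2}{96}+\frac14R(1/x)$\\ \hline
\end{tabular}
\end{center}

The first member of family (II) missing from the table is $6+\sqrt{37}$. The ring class field of $\Z[\sqrt{37}]$ is the splitting field of $X^3-X^2-3X+1$. Let $r_1>r_2>r_3$ be the roots of this polynomial.

\begin{conjecture}
We have
\[
T(6+\sqrt{37})=\frac{5\pi^2}{96}+\frac13\Bigl(R(1/r_1)-R(r_2)-R(-1/r_3)\Bigr).
\]
\end{conjecture}

Both sides equal $0.0376325$ to seven decimal places, but we have no proof. The guess was suggested by the plectic philosophy of Nekov\'a\v{r} and Scholl \cite{NS}. For a root $r$, the numbers $r$ and $(1-r)/(1+r)$ are independent units of the cubic field, and their wedge product is the boundary of $[r]-[-r]$ in the Bloch complex. This suggests a refinement of Stark's conjecture: the wedge of units whose regulator gives $\A(\fa)+\A(\fa')$ should also bound a sum of Rogers dilogarithms giving $\A(\fa)-\A(\fa')$.

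\end{document}
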